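\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rsh}{R_{\rm sh}}

\begin{document}

\title{Sharp bounds on the shadow of a rotating black hole in Hernquist and general dark matter halos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the shadow of a rotating black hole in a dark matter halo can be when its spin and inclination are unknown. We treat all asymptotically flat Kerr--like geometries generated by the Newman--Janis procedure from a one--function static seed that obeys the strong energy condition. This class contains every spherical halo of nonnegative density coupled through its Newtonian potential. We prove that the area--equivalent shadow radius $\Rsh$ and the shadow radius $R_0$ of the seed satisfy $\kappa_\ast R_0\le\Rsh\le R_0$, where $\kappa_\ast\simeq0.7462$ is given in closed form. Both constants are optimal. For a Hernquist halo of any density and scale radius $r_s\le2M$, we show that the smallest shadow is that of the extremal black hole seen along its axis. This replaces the recent numerical bounds on $\hat\rho=M^2\rho$, derived for an equatorial observer and $a\le0.99M$, by the optimal bound for all spins and inclinations. With the same Event Horizon Telescope inputs and $r_s=2M$, it reads $\hat\rho\lesssim5.31\times10^{-3}$ for Sgr A$^\ast$ and $\hat\rho\lesssim7.01\times10^{-3}$ for M87$^\ast$ at $1\sigma$. We also enclose the smallest shadow between two explicit values for arbitrary $r_s$, and explain how the density bounds depend on the mass calibration.
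\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Event Horizon Telescope (EHT) has measured the size of the photon capture region of M87$^\ast$ and Sgr A$^\ast$ \cite{EHT19,EHT22}, but the spins of these objects remain poorly known. In the Kerr geometry this matters little, because spin and inclination change the shadow size by at most about $7\%$ \cite{Psaltis,Medeiros}. Many tests of other geometries rely on this fact and use a static metric \cite{Vagnozzi}. Outside the Kerr family, however, the effect of rotation has to be established separately.

General inequalities for the shadow size have been developed mainly for static black holes, where they follow from energy conditions \cite{YangLu,Hod,Vertogradov,Walia}. For rotating ones, Feng and L\"u verified size inequalities in several exact solutions and observed that rotation reduces the apparent size \cite{FengLu}. Exact Kerr shadow areas are available for a polar observer and for the extremal edge--on configuration \cite{Cunha}. For general mass functions, a horizon classification and the first--order response of the shadow were obtained in Ref.~\cite{Wu}. We are not aware of a sharp lower bound on the rotating shadow in terms of the static one.

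Such a bound is what a constraint on a dark matter halo (DMH) requires. At fixed central mass the halo enlarges the shadow, and rotation can hide part of the enlargement. The largest admissible density is therefore fixed by the \emph{smallest} shadow that the halo allows. So far, rotating halo models have been confronted with observations through numerical scans over selected parameters \cite{Liu,Heydari,Source}.

Recently, Ara\'ujo Filho \textit{et al.} constructed a rotating black hole in a Hernquist DMH \cite{Companion,Hernquist} and computed its shadow \cite{Source}. For $r_s=2M$, an equatorial observer and a grid of spins in $0.05\le a/M\le0.99$, they found upper limits $\hat\rho\sim(2.7-3.8)\times10^{-3}$ from Sgr A$^\ast$ at $1\sigma$. Other inclinations, other scale radii, and the spins $a>M$ that the halo permits were left open.

In the present work, we solve this minimization problem analytically. Our first result holds for an arbitrary halo profile, spin and inclination:
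\begin{equation}
\kappa_\ast R_0\le \Rsh\le R_0,
\label{main}
\end{equation}
where
\begin{equation}
\kappa_\ast^2=\frac{16\pi+15\sqrt3+3\psi_1-6(4+\sqrt3)\sin\psi_1}{27\pi},
\qquad \psi_1=\arccos\Big(\frac{3\sqrt3}{4}-1\Big),
\label{kappa}
\end{equation}
so that $\kappa_\ast\simeq0.7462$. Neither constant can be improved. The lower bound is the essential part, and the upper bound extends the pattern seen in Ref.~\cite{FengLu}. Our second result identifies the smallest shadow of the Hernquist black hole for every density and every $r_s\le2M$, which gives the optimal version of the bound of Ref.~\cite{Source}.

We first write the shadow boundary as a one--dimensional extremum and estimate the area of a comparison oval. We then prove Eq.~\eqref{main}, specialize to the Hernquist halo, and compare with the EHT measurements. We set $G=c=1$.

\section{The rotating black hole solution}
\label{sec:solution}

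Consider a static seed $\dd s^2=-f\,\dd t^2+\dd r^2/f+r^2\dd\Omega^2$, and write $h(r)=rf(r)$. Its Newman--Janis counterpart \cite{NJ,Azreg} is the G\"urses--G\"ursey metric \cite{GG}
\begin{equation}
\dd s^2=-\frac{\Delta}{\Sigma}\big(\dd t-a\sin^2\theta\,\dd\varphi\big)^2+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)\dd\varphi-a\,\dd t\big]^2,
\label{metric}
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=a^2+rh(r)$ and $a\ge0$. We assume that $\Delta$ has a largest positive zero $r_h$, the event horizon, and that
\begin{equation}
h\ \text{is $C^1$ and convex on }[r_h,\infty),\qquad \lim_{r\to\infty}\frac{h(r)}{r}=1 .
\label{hyp}
\end{equation}
These conditions imply $h'\le1$. The Einstein tensor of the seed has energy density $\varepsilon=(1-h')/8\pi r^2$, radial pressure $-\varepsilon$ and tangential pressure $h''/16\pi r$. For an asymptotically flat seed, convexity of $h$ is therefore the strong energy condition. The shadow radius of the seed is given by
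\begin{equation}
R_0^{-2}=\max_{r\ge r_h}\frac{h(r)}{r^3}.
\label{R0}
\end{equation}

Let $\Phi$ be the Newtonian potential of a spherical halo with density $\rho_{\rm h}(r)\ge0$, normalized to vanish at infinity. Throughout, a \emph{halo seed} means
\begin{equation}
f=1-\frac{2M}{r}+2\Phi(r),\qquad M>0 .
\label{haloseed}
\end{equation}
Poisson's equation gives $h''=8\pi r\rho_{\rm h}$, so Eq.~\eqref{hyp} holds for every profile. It also holds for the prescription $f=e^{2\Phi}-2M/r$ of Ref.~\cite{Xu}, since then $h''=re^{2\Phi}(8\pi\rho_{\rm h}+4\Phi'^2)$. The model of Refs.~\cite{Companion,Source} is the halo seed with
\begin{equation}
\Phi=-\frac{M_{\rm h}}{r+r_s},\qquad M_{\rm h}=2\pi\rho r_s^3 .
\label{hernquist}
\end{equation}
These geometries are effective models, because $\varepsilon$ differs from $\rho_{\rm h}$ \cite{Bolokhov}. All our statements concern the metric \eqref{metric}.

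For a halo seed, the function
\begin{equation}
N(r)=r^2+a^2-\Delta=r\,(r-h)
\end{equation}
is independent of $a$ and increasing, since $r-h$ is positive and nondecreasing. A horizon exists precisely for $a\le a_e$, where $a_e^2=\max_{r>0}(-rh)$. We denote the extremal horizon radius by $r_e$.

\section{Geodesics and photon capture}

\subsection{The capture condition on the celestial plane}

Null geodesics of the metric \eqref{metric} separate \cite{Carter,Tsukamoto}. For photons of unit energy, the radial potential is
\begin{equation}
\mathcal R(r)=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(a-\xi)^2].
\end{equation}
A distant observer at inclination $\theta_0$ assigns to a ray the coordinates $\tilde\alpha=-\xi\csc\theta_0$ and $\tilde\beta=\pm(\eta+a^2\cos^2\theta_0-\xi^2\cot^2\theta_0)^{1/2}$ \cite{Bardeen}. We introduce
\begin{equation}
b=a\sin\theta_0,\qquad p=a^2-b^2,\qquad D=\sqrt\Delta,
\end{equation}
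and the translated position $X=(\tilde\alpha+b,\tilde\beta)=|X|(\cos\psi,\sin\psi)$. Substitution gives
\begin{equation}
\mathcal R=(r^2+p+bX_1)^2-D^2|X|^2 ,
\end{equation}
which remains valid on the axis.

A ray traced back from the observer reaches the horizon when $\mathcal R$ has no zero in $r>r_h$. The expression in parentheses is positive at large $r$ and cannot vanish while $\mathcal R>0$. Up to its boundary curve, the shadow is thus the set of points satisfying
\begin{equation}
|X|\,D(r)\le r^2+p+bX_1\qquad\text{for all }r\ge r_h .
\label{capture}
\end{equation}
Equivalently, $|X|\le B(\psi)$, where
\begin{equation}
\frac1{B(\psi)}=\max_{r\ge r_h}\frac{D(r)-\tau}{r^2+p},\qquad \tau=b\cos\psi .
\label{B}
\end{equation}
The maximum is positive. The area--equivalent radius, defined by ${\rm Area}=\pi\Rsh^2$, is
\begin{equation}
\Rsh^2=\langle B^2\rangle,\qquad \langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi(\,\cdot\,)\,\dd\psi .
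\end{equation}
Equation~\eqref{capture} describes an intersection of regions bounded by conics. A related construction for Kerr appears in Ref.~\cite{Wong}, and the static extremum principle is discussed in Ref.~\cite{Optical}. This form does not require the spherical photon orbits to be unique.

\subsection{Reduction to the extremal spin}
\label{sec:reduction}

For a halo seed, \emph{the shadow with parameters $(a,b)$ contains the extremal shadow with parameters $(a_e,b)$}. The latter is a physical configuration, since $b\le a\le a_e$.

To see this, let $X$ belong to the extremal shadow, take $r\ge r_h$, and write $D_e$ for the extremal function $D$. We have $D_e(r_e)=0$ and $D_e(r)\ge D(r)$, so there is $r'\in[r_e,r]$ with $D_e(r')=D(r)$. Because $N$ increases,
\begin{equation}
r^2+a^2=D(r)^2+N(r)\ge D_e(r')^2+N(r')=r'^2+a_e^2 .
\end{equation}
The extremal inequality \eqref{capture} at $r'$ therefore implies the inequality for spin $a$ at $r$.

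\subsection{The area of a comparison oval}
\label{sec:oval}

The extremal Kerr shadow is the convex hull of a Cartesian oval \cite{Gralla,Farah}. We use curves of the same kind for comparison. For $\mu>0$ and $\nu\ge0$, let
\begin{equation}
B_c=\inf_{D\ge0,\ D>\tau}\frac{(D+\mu)^2+\nu-b^2}{D-\tau}.
\label{Bc}
\end{equation}
At $b=0$ this equals $2\mu+2\sqrt{\mu^2+\nu}$. We show that
\begin{equation}
\langle B_c^2\rangle\ge4\big(\mu+\sqrt{\mu^2+\nu}\big)^2
\label{oval}
\end{equation}
in each of the following cases:
\begin{equation}
\text{(i)}\ \ b^2\le\nu;\qquad\quad
\text{(ii)}\ \ \nu\ge0.21\mu^2,\quad b\le\mu,\quad 0<b^2-\nu\le\tfrac38\mu^2 .
\label{cases}
\end{equation}

Put $w=\mu+\tau$, $q=b^2-\nu$ and $\mathcal E=16w^2-8q-B_c^2$. Since $\langle16w^2-8q\rangle=16\mu^2+8\nu$, Eq.~\eqref{oval} is equivalent to
\begin{equation}
\langle\mathcal E\rangle\le4\big(\sqrt{\mu^2+\nu}-\mu\big)^2 .
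\label{deficit}
\end{equation}

\textit{Case (i).} Dropping the restriction $D\ge0$ gives $B_c\ge B_+(w)\equiv2w+2\sqrt{w^2-q}$, and
\begin{equation}
16w^2-8q-B_+^2=4\sigma^2,\qquad\sigma=\sqrt{w^2-q}-w .
\end{equation}
The curve $|X|=\sigma(\psi)$ bounds the convex set
\begin{equation}
K_b=\big\{X:\ |X+(b,0)|^2+2\mu|X|\le\nu\big\},
\end{equation}
whose area is $|K_b|=\pi\langle\sigma^2\rangle$. The defining function is jointly convex in $(X,b)$, so $\frac12(K_b+K_{-b})\subset K_0$. Also, $K_{-b}=-K_b$. The Brunn--Minkowski inequality states that $|K+L|^{1/2}\ge|K|^{1/2}+|L|^{1/2}$ for nonempty compact convex planar sets \cite{Gardner}. It yields $|K_b|\le|K_0|$. Since $K_0$ is a disk of radius $\sqrt{\mu^2+\nu}-\mu$, this proves Eq.~\eqref{oval}, even with $B_+$ in place of $B_c$.

\textit{Case (ii).} Rescale to $\mu=1$, so that $w\ge0$ and $0<q\le3/8$. The right side of Eq.~\eqref{deficit} is then at least $0.04$.

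The value $B_c$ is characterized by $\min_{D\ge0}[(D+1)^2-q-B_c(D-\tau)]=0$, and the minimum lies at $D=\max(0,B_c/2-1)$. With $z=\max(0,1-B_c/2)$, this gives
\begin{equation}
w=\frac{B_c}{4}+\frac{q-z^2}{B_c},\qquad
\mathcal E=\frac{16(q-z^2)^2}{B_c^2}-8z^2 .
\label{Ez}
\end{equation}
In particular, $B_c=(1-q)/|\tau|$ when $\tau\le-(1-q)/2$. We draw three estimates from Eq.~\eqref{Ez}.

First, for $\tau\ge0$ we have $B_c\ge2+2\sqrt{1-q}$ and $z=0$. Hence
\begin{equation}
\mathcal E\le c_1q^2,\qquad c_1=\frac{4}{(1+\sqrt{1-q})^2}.
\end{equation}

Second, if $z^2\ge q$, then $0\le w\le B_c/4$ and so $\mathcal E\le-8q$. If $z^2\le q$, then $B_c\ge2(1-z)$ and $q-z^2\le q(1-z^2)$ give $\mathcal E\le4q^2(1+z)^2-8z^2$. Maximizing over $z$, we find for every $\tau$ that
\begin{equation}
\mathcal E\le c_2q^2,\qquad c_2=\frac{8}{2-q^2}.
\end{equation}

Third, if $z\ge\zeta$ for some $\zeta\in[q,\sqrt q]$, then
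\begin{equation}
\mathcal E\le4q^2-8\zeta^2 .
\label{third}
\end{equation}
For $z^2\le q$ this follows from $q-z^2\le q(1-z)$, and for $z^2\ge q$ it follows from $\mathcal E\le-8q$.

When $q\le1/8$, we have $c_1<1.07$ and $c_2<4.04$, so $\langle\mathcal E\rangle\le(c_1+c_2)/128<0.04$.

When $1/8\le q\le3/8$, we have $c_1<1.25$ and $c_2<4.31$. On the arc $5\pi/6\le\psi\le\pi$, moreover, $2|\tau|\ge\sqrt3\,b\ge\sqrt{0.63+3q}>1$. Therefore
\begin{equation}
z\ge1-\frac{1-q}{\sqrt{0.63+3q}}\ge\zeta\equiv\frac{64q-3}{40}.
\end{equation}
The second inequality holds because the middle expression is concave in $q$, exceeds $0.127$ at $q=1/8$, and exceeds $0.528$ at $q=3/8$. The corresponding values of $\zeta$ are $0.125$ and $0.525$, and $q\le\zeta\le\sqrt q$ on the whole interval. We apply the three estimates on $[0,\pi/2]$, $[\pi/2,5\pi/6]$ and $[5\pi/6,\pi]$, respectively:
\begin{equation}
\langle\mathcal E\rangle\le\frac{1.25}{2}q^2+\frac{4.31}{3}q^2+\frac{4q^2-8\zeta^2}{6}
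\le-0.68q^2+0.32q-0.0075<0.031 .
\end{equation}
This completes the proof of Eq.~\eqref{oval}.

Case (i) has a useful consequence. Suppose that $D\le\sqrt k\,(r-r_1)$, with $0<k\le1$ and $r_1>0$, at all radii where the maxima in Eq.~\eqref{B} are attained. Then $B\ge k^{-1/2}B_+(r_1+\tau/\sqrt k)$, with $q=b^2-a^2\le0$. The function $B_+^2$ is convex in $w$, so its average does not increase when $\tau/\sqrt k$ is replaced by $\tau$. Taking $\mu=r_1$ and $\nu=a^2$, we obtain
\begin{equation}
\Rsh\ge\frac{2}{\sqrt k}\Big(r_1+\sqrt{r_1^2+a^2}\Big).
\label{line}
\end{equation}

\section{Shadow size for an arbitrary halo}

We now prove Eq.~\eqref{main} for every metric satisfying Eq.~\eqref{hyp}.

\subsection{The lower bound}

By Eq.~\eqref{R0}, the graph of $h$ lies below the cubic $r^3/R_0^2$. The tangent to this cubic at $r=3\ell$ is $27\ell^2(r-2\ell)/R_0^2$. Its value at $r_h$ decreases from $0$ to $-\infty$ as $\ell$ increases from $r_h/2$. We choose $\ell$ so that this value equals $h(r_h)=-a^2/r_h$. We then use units with $\ell=1$ and put $k=27/R_0^2$.

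In these units $h(r_h)=k(r_h-2)$ and $h(3)\le k$. Convexity gives $h\le k(r-2)$ on $[r_h,3]$, that is,
\begin{equation}
\Delta\le a^2+kr(r-2),\qquad r_h\le r\le3 .
\end{equation}
Both sides vanish at $r_h$, and $\Delta>0$ beyond it. The parabola thus cannot be decreasing at $r_h$, so $r_h\ge1$. Furthermore, $a^2=kr_h(2-r_h)\le k$. Using the cubic for $r\ge3$, we arrive at
\begin{equation}
D\le\sqrt k\,\bar D,\qquad
\bar D(r)=\begin{cases}r-1,&1\le r\le3,\\[2pt] \sqrt{1+r^4/27},&r\ge3.\end{cases}
\end{equation}

Let $\gamma=b/\sqrt k\in[0,1]$ and $y=\gamma\cos\psi$. Since $p\ge0$, Eq.~\eqref{B} yields
\begin{equation}
B\ge\frac{F(y)}{\sqrt k},\qquad\frac1{F(y)}=\sup_{r\ge1}\frac{\bar D(r)-y}{r^2}.
\label{BF}
\end{equation}
On $[1,3]$, the quotient is largest at the point nearest to $r=2(1+y)$. On $[3,\infty)$ it equals $\sqrt{r^{-4}+1/27}-yr^{-2}$. This is convex in $r^{-2}$, so its supremum occurs at $r=3$ or at infinity. Comparing these values, we find
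\begin{equation}
F(y)=\begin{cases}1/|y|,&-1\le y\le-\frac12,\\ 4(1+y),&-\frac12\le y\le y_1,\\ 3\sqrt3,&y_1\le y\le1,\end{cases}
\qquad y_1=\frac{3\sqrt3}{4}-1 .
\end{equation}
Consequently, $\Rsh^2\ge R_0^2\,I(\gamma)/27$, where $I(\gamma)=\langle F(\gamma\cos\psi)^2\rangle$.

It remains to minimize $I$, which is not monotonic. Write
\begin{equation}
I(\gamma)=\frac1\pi\int_0^{\pi/2}S(\gamma\cos\psi)\,\dd\psi,\qquad S(y)=F(y)^2+F(-y)^2 .
\end{equation}
On $[0,y_1]$, $[y_1,\frac12]$ and $[\frac12,1]$, the function $S$ equals $32(1+y^2)$, $27+16(1-y)^2$ and $27+y^{-2}$, respectively. It rises from $S(0)=32$ up to $y_1$ and then decreases, crossing the value $32$ at $y_2=1-\sqrt5/4$. Thus $I\ge16$ for $\gamma\le y_2$.

For $\gamma\ge y_2$, the weight $\omega(y)=y/\sqrt{\gamma^2-y^2}$ is increasing, while $S'$ changes from positive to negative at $y_1$. Hence
\begin{equation}
\pi\gamma I'(\gamma)=\int_0^\gamma\omega(y)S'(y)\,\dd y\le\omega(y_1)\,[S(\gamma)-32]\le0 .
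\end{equation}
At the endpoint, with $\psi_1=\arccos y_1$,
\begin{align}
\pi I(1)&=27\psi_1+16\int_{\psi_1}^{2\pi/3}(1+\cos\psi)^2\dd\psi+\int_{2\pi/3}^{\pi}\sec^2\psi\,\dd\psi\nonumber\\
&=16\pi+15\sqrt3+3\psi_1-6(4+\sqrt3)\sin\psi_1\simeq47.229 .
\end{align}
Since $I(1)\simeq15.03<16$, the minimum is $I(1)=27\kappa_\ast^2$. This proves $\Rsh\ge\kappa_\ast R_0$.

\subsection{Optimality of the constant and role of the energy condition}

For $0<k<1$, let $r_2=3/\sqrt k$ and
\begin{equation}
h(r)=\begin{cases}k(r-2),&0<r\le3,\\ kr^3/27,&3\le r\le r_2,\\ r-2/\sqrt k,&r\ge r_2.\end{cases}
\end{equation}
This function is $C^1$ and convex. It is the halo seed of a mass $M=k$ inside a thick shell $3<r<r_2$ of uniform density $k/36\pi$. Its static shadow has $R_0^2=27/k$.

Choose $a^2=k$ and $\theta_0=\pi/2$. Then $r_h=1$, $p=0$, $\gamma=1$, and $D=\sqrt k\,\bar D$ on $[1,r_2]$. Restricting the maximum in Eq.~\eqref{B} to this interval gives
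\begin{equation}
F(y)\le\sqrt k\,B\le\Big[\max_{1\le r\le r_2}\frac{\bar D(r)-y}{r^2}\Big]^{-1}\le9 .
\end{equation}
As $k\to0$, the third expression tends to $F(y)$. Dominated convergence shows that $\Rsh/R_0\to\kappa_\ast$. The constant is therefore optimal already among halo seeds of finite mass. The limit is approached by extremal black holes seen edge on, whereas the Kerr minimum is polar.

Nonnegativity of $\varepsilon$ alone gives no positive constant. Take a continuous $h$ equal to $r-2$ for $r\le2$, with slope $\epsilon$ on $[2,1/\epsilon]$ and slope one beyond, and round its corners if desired. Then $\varepsilon\ge0$, and $R_0\to\infty$ as $\epsilon\to0$. Yet for $a=1$ and $\theta_0=0$, evaluating Eq.~\eqref{B} at $r=2$ gives $\Rsh\le5$.

\subsection{The upper bound and shallow halos}

For the upper bound, choose units in which the maximum in Eq.~\eqref{R0} is attained at $r=3$. Then $h(3)=h'(3)=k$, where $k=27/R_0^2\le1$, and convexity gives $\Delta\ge a^2+kr(r-2)$. Together with $r^2\le\frac32r(r-2)+\frac92$, this implies
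\begin{equation}
r^2+p\le\frac{3}{2k}\,(D^2-b^2)+\frac92 .
\end{equation}
Given a point $X$ of the shadow, we apply Eq.~\eqref{capture} at a radius where $D=k|X|/3$. The result is
\begin{equation}
\Big(X_1-\frac{3b}{k}\Big)^2+X_2^2\le R_0^2 .
\end{equation}
The shadow thus lies in a displaced disk of radius $R_0$. Equality of the areas holds at $a=0$, and the proof of Eq.~\eqref{main} is complete.

The halos that approach $\kappa_\ast$ have very deep potentials. For a halo seed with $k_0\equiv1+2\Phi(0)>0$, we also have
\begin{equation}
\frac{\Rsh}{R_0}\ge\frac{\sqrt{k_0}}{3\sqrt3}\Big(1+k_0+\sqrt{1+6k_0+k_0^2}\Big).
\label{shallow}
\end{equation}
By Sec.~\ref{sec:reduction}, it suffices to take $a=a_e$. In units with $r_e=1$, the conditions $\Delta=\Delta'=0$ give $h'(1)=-h(1)=a_e^2$, and convexity gives $a_e^2\ge h'(0)=k_0$. From $h'\le1$ we obtain
\begin{equation}
\Delta\le(r-1)(r-a_e^2)\le(r-r_1)^2,\qquad r_1=\tfrac12(1+a_e^2).
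\end{equation}
Convexity also yields $h(3)\ge a_e^2$, so $R_0\le3\sqrt3/a_e$. Equation~\eqref{line} with $k=1$ now proves Eq.~\eqref{shallow}. As $\Phi(0)\to0$, its right side tends to the Kerr value $(2+2\sqrt2)/3\sqrt3\simeq0.929$, uniformly over all profiles.

\section{Hernquist shadows and observational constraints}

For the halo \eqref{hernquist}, let $R_{\min}$ denote the infimum of $\Rsh$ over all spins and inclinations. By Sec.~\ref{sec:reduction}, we may set $a=a_e$. We use units with $r_e=1$ and write $s=r_s$ and $A=a_e^2$. The monic cubic $(r+s)\Delta$ has a double zero at $r=1$, so
\begin{equation}
\Delta=(r-1)^2\,\frac{r+As}{r+s},\qquad
M=A-\frac{1-A}{2s},\qquad M_{\rm h}=\frac{(1-A)(1+s)^2}{2s}.
\label{extremal}
\end{equation}
In particular, $A\le1$. The extremal polar shadow is a disk of radius
\begin{equation}
R_{\rm pol}=\min_{r>1}\frac{r^2+A}{r-1}\sqrt{\frac{r+s}{r+As}} .
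\label{Rpol}
\end{equation}

\subsection{The smallest shadow for $r_s\le2M$}

We prove that
\begin{equation}
R_{\min}=R_{\rm pol}\qquad\text{for all }\rho\ge0\text{ and }0<r_s\le2M .
\label{main2}
\end{equation}
The plan is to bound the shadow from inside by an oval \eqref{Bc} with the same polar radius, and then to verify the conditions \eqref{cases}.

By Eq.~\eqref{extremal}, the condition $r_s\le2M$ reads $A\ge(1+s^2)/(1+2s)$. It implies $s\le2$ and $A\ge3/5$. For $\delta=s(1-A)$, it gives
\begin{equation}
\delta\le\frac{s^2(2-s)}{1+2s}\le\frac{s}{1+2s},\qquad\delta\le\frac9{25}.
\label{delta}
\end{equation}
The last bound follows from $s/(1+2s)\le9/25$ when $s\le9/7$, and from $s^2(2-s)\le32/27$ otherwise.

\textit{The comparison oval.} Put $x=r-1$, $c=1+s$, $e=x/(x+c)$ and $v=\delta(1-e)/c$. Then $\Delta=x^2(1-v)=x^2-\delta xe$, and
\begin{equation}
N'=2+\delta e(2-e),\qquad D'=\frac{1-v+ve/2}{\sqrt{1-v}}>0 .
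\label{derivs}
\end{equation}
We may thus regard $N$ and $u=r^2+A=D^2+N$ as functions of $D$. Using $1-v+ve/2\ge1-v\ge1-\delta/c$, we obtain
\begin{align}
\frac{\dd}{\dd e}\ln\frac{N'}{D'}
&=\frac{2\delta(1-e)}{N'}+\frac{\delta}{2c(1-v)}-\frac{\delta(3/2-e)}{c(1-v+ve/2)}\nonumber\\
&\ge\delta(1-e)\Big[\frac{2}{2+\delta}-\frac1{c-\delta}\Big]\ge0,
\end{align}
where the last step is equivalent to $A\ge1/3$ when $\delta>0$. Therefore $N$ is convex in $D$. It follows that $u$ is strictly convex in $D$, and $u/D$ has a single critical point, its minimum. We call its radius $r_p$ and set $D_p=D(r_p)$.

Let $\mu=N'/2D'$ at $r_p$. Since $N'/D'$ is nondecreasing, $\mu\ge(1-\delta/c)^{-1/2}\ge1$. The tangent to $N(D)$ at $D_p$ gives
\begin{equation}
u\ge(D+\mu)^2+\nu
\label{tangent}
\end{equation}
for a constant $\nu$, with equality of values and first derivatives at $D_p$. Stationarity of $u/D$ then yields
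\begin{equation}
D_p^2=\mu^2+\nu,\qquad R_{\rm pol}=2\big(\mu+\sqrt{\mu^2+\nu}\big).
\label{match}
\end{equation}
At $r_p$ we also have $D_p+\mu=r_p/D'$. Consequently,
\begin{equation}
\sqrt{1+\frac{\nu}{\mu^2}}=\frac{\Delta'}{N'}\bigg|_{r_p},\qquad
\frac{A-\nu}{\mu^2}=\frac{4r^2(1-D'^2)}{N'^2}\bigg|_{r_p}.
\label{ratios}
\end{equation}
Below, we use the fact that $r\le r_p$ holds precisely when $4r\Delta\le u\Delta'$.

\textit{The bound $\nu\ge0.21\mu^2$.} The function $N'$ is concave, with $N'(0)=2M>0$. Hence $\Delta'/N'=2r/N'-1$ is increasing. Let $r_\ast$ be the radius at which it equals $1.1$. By Eq.~\eqref{ratios}, it suffices to show that $r_\ast\le r_p$.

At $r_\ast$, Eq.~\eqref{derivs} gives
\begin{equation}
x=1.1+1.05\,\delta e(2-e).
\label{xstar}
\end{equation}
At $x=4/3$, Eq.~\eqref{delta} implies
\begin{equation}
\delta e(2-e)\le\frac{8s(5+3s)}{(1+2s)(7+3s)^2}\le\frac29,
\end{equation}
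because the difference obtained by clearing denominators is
\begin{equation}
18s^3-15s^2-40s+49=(s-1.2)^2(18s+28.2)+1.76s+8.392>0 .
\end{equation}
Therefore $1.1\le x\le4/3$ at $r_\ast$.

Since $\Delta'=22r/21$ there, the inequality $r_\ast\le r_p$ is equivalent to $4.2\Delta\le1.1u$. Eliminating $\delta e$ with Eq.~\eqref{xstar} turns this into
\begin{equation}
x^2-1-\frac{2x^2(x-1.1)}{1.1\,(x+2c)}\le A .
\label{need}
\end{equation}
On $[1.1,4/3]$, the derivative of the fraction is at most $2x(3x-2.2)/[1.1(x+2)]<2x$. The left side is thus largest at $x=4/3$, where it equals $\frac79-\frac{112}{99(5+3s)}$. Finally,
\begin{equation}
\frac{1+s^2}{1+2s}-\frac79+\frac{112}{99(5+3s)}
=\frac{(s-0.7)^2(99s+149.6)+0.93s+0.696}{33(1+2s)(5+3s)}>0 .
\end{equation}
This proves Eq.~\eqref{need}.

\textit{The bound $A-\nu\le3\mu^2/8$.} At $r=5/2$, we use $(r+s)(r+As)\ge4Ars$ and $3/5\le A\le1$ to obtain
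\begin{equation}
\frac{\Delta'}{\Delta}=\frac43+\frac{s(1-A)}{(r+s)(r+As)}\le\frac43+\frac{1-A}{6}
\le\frac43+\frac{20-16A}{3(25+4A)}=\frac{4r}{u}.
\end{equation}
Hence $r_p\le5/2$. Equation~\eqref{derivs} gives $N'\ge2$ and $1-D'^2\le v(1-e)=\delta c/(r+s)^2$. Inserting these in Eq.~\eqref{ratios}, we find
\begin{equation}
\frac{A-\nu}{\mu^2}\le\frac{\delta c\,r_p^2}{(r_p+s)^2}\le\frac{25\,\delta c}{4(c+3/2)^2}\le\frac{25}{24}\,\delta\le\frac38 .
\end{equation}

Every inclination has $b^2\le A\le\mu^2$, so one of the two cases in Eq.~\eqref{cases} applies. Equation~\eqref{tangent} gives $B\ge B_c$. Equations~\eqref{oval} and \eqref{match} then give $\Rsh\ge R_{\rm pol}$, which proves Eq.~\eqref{main2}.

\subsection{Arbitrary scale radius}

For larger scale radii we do not determine the exact minimizer, but we can enclose the minimum. For all $\rho\ge0$ and $r_s>0$,
\begin{equation}
L\sqrt{\frac{7+s}{7+As}}\le R_{\min}\le L\sqrt{\frac{2+s}{2+As}},\qquad L=2\big(1+\sqrt{1+A}\big).
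\label{enclosure}
\end{equation}
The upper estimate follows by evaluating Eq.~\eqref{Rpol} at $r=1+\sqrt{1+A}\ge2$.

For the lower estimate, put $\gamma=\sin\theta_0$. Equation~\eqref{extremal} gives
\begin{equation}
\frac{\tau}{D}\le\frac{\gamma}{r-1},\qquad p\le1-\gamma^2,\qquad\frac{D'}{D}\le\frac1{r-1}+\frac1{2r}.
\end{equation}
The quotient in Eq.~\eqref{B} is therefore decreasing wherever
\begin{equation}
4r^2(r-1-\gamma)-(3r-1)(r^2+1-\gamma^2)>0 .
\end{equation}
This expression decreases with $\gamma$ and equals $r^2(r-7)$ at $\gamma=1$. All maxima in Eq.~\eqref{B} thus lie in $r\le7$. Equation~\eqref{line}, with $r_1=1$ and $k=(7+As)/(7+s)$, completes the proof.

The two sides of Eq.~\eqref{enclosure} merge for extended halos. If $r_s/M\to\infty$ at fixed $k_0=1-4\pi\rho r_s^2>0$, then $A\to k_0$ and $r_e\to M/k_0$. Restoring units,
\begin{equation}
R_{\min}\longrightarrow2M\,k_0^{-3/2}\big(1+\sqrt{1+k_0}\big).
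\label{extended}
\end{equation}

\subsection{EHT bounds from Sgr A$^\ast$ and M87$^\ast$}

Following Ref.~\cite{Source}, we set $r_s=2M$ and require $\Rsh\le R_{\rm up}$, where $R_{\rm up}$ is the upper edge of the measured interval. In this case $M_{\rm h}/M=16\pi\hat\rho$. Equations~\eqref{extremal}--\eqref{main2} give the smallest shadow in parametric form, with $0<s\le2$ and $A=(1+s^2)/(1+2s)$:
\begin{equation}
16\pi\hat\rho=\frac{(2-s)(1+s)^2}{s(1+2s)},\qquad
\frac{R_{\min}}{M}=\frac2s\,\min_{r>1}\frac{r^2+A}{r-1}\sqrt{\frac{r+s}{r+As}} .
\label{plus}
\end{equation}
By Eq.~\eqref{main}, the largest shadow is the static one. The photon sphere condition $rf'=2f$ at $r=\chi M$, with $\chi\ge3$, gives
\begin{equation}
16\pi\hat\rho=\frac{(\chi-3)(\chi+2)^2}{\chi(3\chi+4)},\qquad
\frac{R_0^2}{M^2}=\frac{\chi^3(3\chi+4)}{\chi^2+4}.
\label{minus}
\end{equation}

Both radii increase strictly with $\rho$ at fixed $M$ and $r_s$. For $R_0$, this follows from Eq.~\eqref{R0}. For $R_{\rm pol}$, note that $N$ and $N'$ increase with $\rho$, and so do $a_e$ and the root $r_e$ of $N'=2r$. The extremal function $\Delta(r)=\int_{r_e}^r[2\tilde r-N'(\tilde r)]\,\dd\tilde r$ then decreases. Hence $(r^2+a_e^2)/D$ increases pointwise, on a shrinking domain.

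Define $\hat\rho_-$ by $R_0=R_{\rm up}$ and $\hat\rho_+$ by $R_{\min}=R_{\rm up}$. For $\hat\rho\le\hat\rho_-$, every spin and inclination satisfies the size constraint. For $\hat\rho>\hat\rho_+$, none does. In between, some do and some do not. Thus $\hat\rho_+$ is the best upper bound that this constraint can provide when spin and inclination are unknown.

\begin{table}[ht]
\centering
\begin{tabular}{l c c c c c c}
\hline\hline
Input & $R_{\rm up}/M$ & $\chi$ & $10^3\hat\rho_-$ & $s$ & $10^3\hat\rho_+$ & Scan of Ref.~\cite{Source}\\
\hline
Sgr A$^\ast$ ring, $1\sigma$ & 5.64 & 3.223 & 2.75 & 1.724 & 5.31 & 2.7--3.8\\
Sgr A$^\ast$ ring, $2\sigma$ & 5.88 & 3.345 & 4.17 & 1.656 & 6.77 & 4.1--5.2\\
M87$^\ast$ ring, $1\sigma$ & 5.92 & 3.365 & 4.41 & 1.645 & 7.01 & 4.4--5.4\\
M87$^\ast$ ring, $2\sigma$ & 6.32 & 3.569 & 6.69 & 1.542 & 9.35 & 6.7--7.6\\
Sgr A$^\ast$ shadow, $1\sigma$ & 5.22 & 3.012 & 0.15 & 1.858 & 2.64 & \\
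Sgr A$^\ast$ shadow, $2\sigma$ & 5.56 & 3.183 & 2.26 & 1.748 & 4.81 & \\
\hline\hline
\end{tabular}
\caption{Rounded values of the exact thresholds from Eqs.~\eqref{plus} and \eqref{minus}. The first four inputs are those of Ref.~\cite{Source}, and the last two are the calibrated shadow radii of Ref.~\cite{Vagnozzi}. The last column is in units of $10^{-3}$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the thresholds. The values of $\hat\rho_-$ agree with the slowly rotating end of the scan of Ref.~\cite{Source} to within $10^{-4}$. The values of $\hat\rho_+$ exceed its other end by $23\%$ to $40\%$. The equatorial limits therefore cease to hold once the spin and inclination are released. With the calibrated shadow radius of Sgr A$^\ast$, the $1\sigma$ bound becomes $\hat\rho\lesssim2.64\times10^{-3}$ for every spin and inclination. For extended halos, Eq.~\eqref{extended} with $R_{\rm up}=5.64M$ gives the limiting bound $4\pi\rho r_s^2\lesssim0.108$.

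These numbers share an assumption with Ref.~\cite{Source}: the measured angular gravitational radius is attributed to $M$. Stellar orbits far outside $r_s$ measure $M+M_{\rm h}$ instead, and the sign of the halo effect then reverses, as noted for static models in Refs.~\cite{Ovgun,Sadeghi}. Since $h\ge r-2(M+M_{\rm h})$, Eq.~\eqref{main} shows that $\Rsh\le3\sqrt3\,(M+M_{\rm h})$ at every spin.

For $r_s=2M$, we can quantify the consequence. In units with $M+M_{\rm h}=1$, maximizing over $M$ gives
\begin{equation}
f=1-\frac2r+\frac{4M(1-M)}{r(r+2M)}\le3-2Y,\qquad Y=\sqrt{1+2/r}.
\end{equation}
Thus $f/r^2\le(3-2Y)(Y^2-1)^2/4$, whose maximum for $Y>1$ lies at $Y=(3+\sqrt{14})/5$. It follows that $4.43<R_0/(M+M_{\rm h})\le3\sqrt3$ for every density. This range lies inside the $2\sigma$ interval $[4.21,5.56]$ of Ref.~\cite{Vagnozzi}. With the total mass as calibration, the shadow size alone therefore excludes no value of $\hat\rho$ at that level. The geometrical results \eqref{main} and \eqref{main2} do not depend on the calibration.

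\section{Conclusion}

In this work, we bounded the shadow size of rotating black holes in DMHs without fixing the spin or the inclination. For every Newman--Janis geometry satisfying Eq.~\eqref{hyp}, rotation never enlarges the area--equivalent radius and reduces it by less than $25.4\%$. We computed the optimal constant and exhibited halos that approach it. Within this class, a measured upper limit $R_{\rm up}$ always implies the static constraint $R_0\le R_{\rm up}/\kappa_\ast$. For shallow halos, Eq.~\eqref{shallow} recovers the Kerr allowance of about $7\%$ independently of the profile.

For the Hernquist halo with $r_s\le2M$, we identified the smallest and largest shadows at every density. This gave the exact thresholds of Table~\ref{tab}, subject to the stated mass calibration. For $r_s>2M$, we obtained a two--sided estimate that becomes exact for extended halos.

As further perspectives, it remains to locate the exact minimum at intermediate scale radii, and to decide whether an analogue of Eq.~\eqref{main} holds for self--consistent rotating halos whose null geodesics do not separate.

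\section*{Data Availability Statement}

No data were generated. The observational inputs are taken from the cited works.

\end{document}
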